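\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\pa}{\partial}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Bm}{\mathsf{B}}
\newcommand{\Ch}{\mathsf{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The sharp range of powers on negatively curved backgrounds]{The sharp range of powers for small data wave equations on negatively curved backgrounds}
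\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sire, Sogge and Wang asked whether the shifted wave equation with a nonlinearity of order $p>1$ has global small solutions on every complete simply connected $n$-manifold of pinched negative curvature. For the class of nonlinearities $|F(u)|+|uF'(u)|\le C|u|^p$, we show that this is so exactly when $(n-2)p\le n+2$. In this range no lower curvature bound is needed, and their theorem on Klein-Gordon equations extends to the same powers. For each larger $p$ we construct a metric arbitrarily close to the hyperbolic one, a smooth nonlinearity in the class, and $C_0^\infty$ data with arbitrarily small multiples that blow up.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the powers for which negative curvature alone guarantees that small nonlinear waves exist globally. Let $(M,g)$ be a smooth complete Riemannian manifold of dimension $n\ge2$. For a constant $k$ and a real valued unknown $u$, consider
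\begin{equation}\label{nlw}
L_gu:=(\pt^2-\Delta_g+k)u=F_p(u),\qquad u(0)=\ep u_0,\quad \pt u(0)=\ep u_1,
\end{equation}
where $1<p<\infty$ and $F_p\in C^1(\R)$ satisfies
\begin{equation}\label{Fp}
|F_p(u)|+|u||F_p'(u)|\le C|u|^p .
\end{equation}
Small data global existence means that, for any given $u_0,u_1\in C_0^\infty$, there is a global solution for all sufficiently small $\ep$. We write
$$\rho=\frac{n-1}2,\qquad p_*=\frac{n+2}{n-2}\quad(p_*=\infty\text{ if }n=2).$$

On $\R^n$ with $k=0$, this is the subject of the Strauss conjecture, and $p$ has to exceed a critical value; see John \cite{John}, Georgiev-Lindblad-Sogge \cite{GLS} and Tataru \cite{Tat}. On hyperbolic space $\Hy^n$ the lower restriction disappears. This was shown by Metcalfe-Taylor and Anker-Pierfelice for $k>-\rho^2$ (see \cite{AP}), and it remains true for the shifted wave equation $k=-\rho^2$, by Anker-Pierfelice-Vallarino \cite{APV} and Sire-Sogge-Wang \cite{SSW}. Theorem 1.6 of \cite{SSW} even covers some powers above $p_*$, and all of them on $\Hy^3$.

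For variable curvature, \cite[Theorem 1.1]{SSW} gives global existence when $1<p<\frac n{n-2}$, provided that the Ricci curvature and the volumes of unit balls are bounded below and that $-\Delta_g+k$ has a spectral gap. If $M$ is simply connected with sectional curvature $K\in[-\kappa_1,-\kappa_0]$, this applies to $k>-\rho^2\kappa_0$. The same paper asks about $k=-\rho^2\kappa_0$ and arbitrary $p>1$ (we follow the restatement of the question in \cite{SSWZ}). Sire-Sogge-Wang-Zhang \cite{SSWZ,SSWZ2} treated $k=-\rho^2$ and $p\le1+\frac4{n-1}$ on nontrapping asymptotically hyperbolic manifolds with neither eigenvalues nor a threshold resonance. Dai-Wang \cite{DW} recently proved Klein-Gordon counterparts. Both depend on the precise structure of the metric at infinity.

By a \emph{solution} we mean a distributional solution of \eqref{nlw} with
$$(u,\pt u)\in L^\infty_{t,\rm loc}(H^1_{\rm loc}\times L^2_{\rm loc}),\qquad |u|^{p-1}\in L^{(n+1)/2}_{\rm loc}([0,\infty)\times M).$$
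For every $p$, such solutions are unique (see \S\ref{sec:exist}). Our first result replaces all the geometric and spectral hypotheses by a single inequality.

\begin{thm}\label{thm-exist}
Let $(M,g)$ be complete and $p\le p_*$. Assume that
\begin{equation}\label{Sob}
\|f\|_{L^{p+1}}^2\le C\,\mathcal Q(f),\qquad \mathcal Q(f):=\int_M(|\nabla f|^2+kf^2)\,dV_g,
\end{equation}
for $f\in C_0^\infty(M)$. Then there is $\ep_0>0$ such that \eqref{nlw} has a unique global solution whenever $0<\ep\le\ep_0$ and $(u_0,u_1)\in H^1\times L^2$ satisfies $\mathcal Q(u_0)+\|u_1\|_{L^2}^2\le1$.
\end{thm}

\begin{coro}\label{coro}
The conclusion of Theorem \ref{thm-exist} holds for every $p\le p_*$ in each of the following cases.
\begin{enumerate}
\item $M$ is simply connected, $K\le-\kappa_0<0$ and $k\ge-\rho^2\kappa_0$.
\item The Ricci curvature is bounded below, the volumes of unit balls have a positive lower bound, and ${\rm Spec}(-\Delta_g+k)\subset(c,\infty)$ with $c>0$.
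\end{enumerate}
\end{coro}

The results on $\Hy^n$ suggest that, for smooth data, the condition $p\le p_*$ is only technical. Our main result is that it is necessary, however tight the pinching.

\begin{thm}\label{thm-blow}
Let $n\ge3$, $p>p_*$, $\kappa_1>\kappa_0>0$ and $k\ge-\rho^2\kappa_0$. Then there exist
\begin{itemize}
\item a smooth complete metric on $\R^n$ with $K\in[-\kappa_1,-\kappa_0]$, whose curvature tensor has bounded covariant derivatives of all orders,
\item a function $F_p\in C^\infty(\R)$ which satisfies \eqref{Fp} and equals $|u|^p$ for $|u|\ge1$,
\item data $u_0,u_1\in C_0^\infty$ and a sequence $\ep_N\downarrow0$,
\end{itemize}
such that \eqref{nlw} has no global solution for any $\ep=\ep_N$.
\end{thm}

Thus both parts of Corollary \ref{coro} are sharp, and the question of \cite{SSW} is settled for the class \eqref{Fp}, for all $n$ and $p$.

\medskip
\noindent{\bf Remark.} The function $F_p$ in Theorem \ref{thm-blow} is built together with the metric, and it vanishes to infinite order at $0$. We do not decide whether the same blow-up occurs for the homogeneous nonlinearities $|u|^p$ or $|u|^{p-1}u$ with $p>p_*$.
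\medskip

Theorem \ref{thm-exist} combines the Hamiltonian argument of \cite{SSW} with the local energy-critical theory. Theorem \ref{thm-blow} takes most of the paper. We show that small, distant perturbations of the hyperbolic metric act as mirrors, with a reflection coefficient that may be prescribed as a function of frequency and direction. A long chain of such mirrors guides a Gaussian beam. Along the chain, the nonlinearity repeatedly doubles the frequency, with little loss of energy. Since $p>p_*$, the remaining energy eventually suffices for blow-up, and a last mirror focuses it at a point.

Several ingredients are borrowed. Frequency doubling \cite{ABDP} and the stretching and recompression of chirped pulses \cite{SM} come from optics. The guided mode is a quasimode of the kind constructed by Ralston \cite{Ral}. Oscillating perturbations of $\Hy^n$ have been used to produce embedded eigenvalues; see Jitomirskaya-Liu \cite{JL}. For other cascades from small data see \cite{CKSTT,KM}, and for blow-up obtained by designing the nonlinearity see Tao \cite{Tao}.

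\subsubsection*{Outline} Theorem \ref{thm-exist} and Corollary \ref{coro} are proved in \S\ref{sec:exist}. Beams on $\Hy^n$ are studied in \S\ref{sec:beams}, and the mirrors are constructed in \S\ref{sec:mirror}. In \S\ref{sec:blow} we prove Theorem \ref{thm-blow}. The Appendix contains the inverse scattering lemma behind the mirrors.

\section{Global existence up to the energy-critical power}\label{sec:exist}

We begin with the inequality needed for the shifted equation. On $\Hy^n$ it is due to Mancini-Sandeep \cite{MS}. It would follow from theirs by symmetrization and the generalized Cartan-Hadamard conjecture, a proof of which was announced in \cite{OA}, but classical isoperimetric bounds are enough.

\begin{lem}\label{lem-PS}
If $M$ is simply connected and $K\le-1$, then \eqref{Sob} holds with $k=-\rho^2$ for every $p\le p_*$.
\end{lem}

\begin{proof}
A domain of volume $v$ has perimeter at least $I(v)=\max(2\rho v,cv^{1-1/n})$. The first bound follows from $\Delta_g r\ge n-1$, and the second is in \cite{Cr}. Let $\phi(v)$ be the decreasing rearrangement of $|f|$. The coarea formula gives $\int|\nabla f|^2\ge\int_0^\infty I^2\phi'^2\,dv$. Hence, for some small $v_0,c'>0$,
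$$\mathcal Q(f)\ge4\rho^2\int_0^\infty v\,|(v^{1/2}\phi)'|^2dv+c'\int_0^{v_0}v^{2-2/n}\phi'^2\,dv .$$
On $[v_0/2,v_0]$ this controls both $\phi'$ and $(v^{1/2}\phi)'$ in $L^2$, so $\phi(v_0)^2\lesssim\mathcal Q(f)$. By the second term and the Sobolev inequality on a Euclidean ball, $\|\phi\|^2_{L^{p+1}(0,v_0)}\lesssim\mathcal Q(f)$. By the first term and Cauchy-Schwarz,
$$\phi(v)^2\lesssim v^{-1}\bigl(1+\log(v/v_0)\bigr)\mathcal Q(f),\qquad v\ge v_0 .$$
Since $p+1>2$, this gives the bound on $(v_0,\infty)$.
\end{proof}

Case (1) of Corollary \ref{coro} follows from this lemma, scaling and Theorem \ref{thm-exist}. In case (2), \eqref{Sob} is \cite[Lemma 2.1]{SSW}.

Put $q=\frac{2(n+1)}{n-1}$ and, for $n\ge3$, $q_*=\frac{2(n+1)}{n-2}$. We recall the local Strichartz estimates \cite{Kap,MSS}. On $[0,1]\times\R^n$, uniformly for smooth metrics close to the Euclidean one, a solution of $(\pt^2-\Delta_g)w=G$ satisfies
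\begin{align}
\|w\|_{L^q\cap L^\infty_tH^{1/2}}&\lesssim\|(w,\pt w)(0)\|_{H^{1/2}\times H^{-1/2}}+\|G\|_{L^{q'}+L^1_tL^2},\label{Str1}\\
\|w\|_{L^{q_*}\cap L^q_tH^{1/2,q}\cap L^\infty_tH^1}&\lesssim\|(w,\pt w)(0)\|_{H^1\times L^2}+\|G\|_{L^{q'}_tH^{1/2,q'}+L^1_tL^2}.\label{Str2}
\end{align}
The difference $w\in L^q_{\rm loc}$ of two solutions satisfies $(\pt^2-\Delta_g)w=Vw$ with $V\in L^{(n+1)/2}_{\rm loc}$. Since $\frac1{q'}=\frac1q+\frac2{n+1}$, applying \eqref{Str1} on small backward cones proves uniqueness.

\begin{proof}[Proof of Theorem \ref{thm-exist}]
Replace $F_p(u)$ by $F_p(u)\chi(u/N)$, where $\chi\in C_0^\infty$ equals $1$ near $0$. These functions are globally Lipschitz and satisfy \eqref{Fp} uniformly. They give global solutions $u_N\in CH^1\cap C^1L^2$ which conserve the Hamiltonian. By \eqref{Sob}, the quantity $E(t)=\mathcal Q(u_N)+\|\pt u_N\|_{L^2}^2$ obeys
$$E(t)\le E(0)+CE(0)^{(p+1)/2}+CE(t)^{(p+1)/2}.$$
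For small $\ep$ it follows that $E(t)\le2\ep^2$ for all $t$. In particular $u_N$ is bounded in $H^1$ on bounded time intervals.

We claim that $|u_N|^{p-1}$ is bounded in $L^{(n+1)/2}_{\rm loc}$. For $n=2$ this is Sobolev's theorem. Let $n\ge3$, let $(t_0,x_0)$ range over a compact set, and split $u_N(t_0)$ spectrally at $-\Delta_g+k=\mu^2$, with $\mu$ large. The high part has gradient of size $O(\ep)$ and norm $O(\ep/\mu)$ in $L^2$. The low part is locally bounded in $C^1$, uniformly in $N$ and $t_0$. We apply Hardy's inequality to the high part, choosing first $\mu$ large and then $r$ small in terms of the compact set. This gives
$$\bigl\||\nabla u_N|+r^{-1}|u_N|+|\pt u_N|\bigr\|_{L^2(\{t_0\}\times B(x_0,4r))}\le C_n\ep .$$

Now rescale to $w=r^{(n-2)/2}u_N(t_0+rt,\exp_{x_0}rx)$ and cut off the data outside $|x|\le3$. The data are $O(\ep)$ in $H^1\times L^2$, and the metric is as close to Euclidean as we wish. The nonlinearity, including the term $-ku$, is a sum of two functions which vanish at $0$ and have derivatives bounded by $Cr^2$ and $C|w|^{4/(n-2)}$. We estimate the first in $L^1_tL^2$. By the fractional chain rule \cite{CW}, the norm of the second in $L^{q'}_tH^{1/2,q'}$ is at most $C\|w\|_{L^{q_*}}^{4/(n-2)}\|w\|_{L^q_tH^{1/2,q}}$. So, for $\ep$ below a threshold that does not depend on the compact set, the Picard iterates stay small by \eqref{Str2} and converge by \eqref{Str1}. By uniqueness on cones, $\|w\|_{L^{q_*}([0,1]\times\{|x|<1\})}\le1$. The claim follows by covering, because $(p-1)\frac{n+1}2\le q_*$.

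A subsequence of $u_N$ converges almost everywhere and in $C_tL^2_{\rm loc}$. The nonlinear terms are bounded in $L^{q'}_{\rm loc}$, so the limit is a global solution.
\end{proof}

\section{Waves and beams on hyperbolic space}\label{sec:beams}

From now on $n\ge3$. By scaling we may assume in Theorem \ref{thm-blow} that $\kappa_0<1<\kappa_1$, so that $m=\sqrt{k+\rho^2}>0$. We use the half space model, with points $z=(x,y)\in\R^{n-1}\times(0,\infty)$ and metric
$$g_{\Hy}=y^{-2}(dx^2+dy^2)=ds^2+e^{2s}dx^2,\qquad s=-\log y .$$
The Euclidean norm is $|z|$, and $\iota(z)=z/|z|^2$. We write $P=-\Delta+k$. A time frequency $\omega>m$ determines $\lambda=\sqrt{\omega^2-m^2}$ and $h=\lambda^{-1/2}$.

We first recall the spectral resolution of $\Hy^n$. Let
$$\cP(z,x')=\frac y{y^2+|x-x'|^2},\qquad C(\lambda)=\frac{\Gamma(\rho+i\lambda)}{\pi^\rho\,\Gamma(i\lambda)} .$$
Let $\mathcal E_\omega$ be the Hilbert space of solutions of $P\varphi=\omega^2\varphi$ of the form
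\begin{equation}\label{Poisson}
\varphi(z)=C(\pm\lambda)\int\cP(z,x')^{\rho\pm i\lambda}\varphi^\pm(x')\,dx',\qquad\|\varphi\|=\|\varphi^\pm\|_{L^2}.
\end{equation}
In terms of the Fourier transform in $x$,
\begin{equation}\label{Bessel}
\hat\varphi=\frac{2y^\rho}{\Gamma(i\lambda)}\Bigl(\frac{|\xi|}2\Bigr)^{i\lambda}K_{i\lambda}(y|\xi|)\,\hat\varphi^+,\qquad
\hat\varphi^-=\frac{\Gamma(-i\lambda)}{\Gamma(i\lambda)}\Bigl(\frac{|\xi|}2\Bigr)^{2i\lambda}\hat\varphi^+ .
\end{equation}
Thus $\varphi\sim y^{\rho-i\lambda}\varphi^++y^{\rho+i\lambda}\varphi^-$ as $y\to0$. The measures $|\varphi^\pm|^2dx$ transform covariantly under isometries, and $|\varphi(z)|\lesssim\omega^\rho\|\varphi\|$.

A solution of $L_{g_\Hy}U=0$ will be called a \emph{free wave}. It has the form
$$U=2\re\int_m^\infty e^{-i\omega t}\varphi_\omega\,d\omega ,$$
and $U^\pm(\omega,x)=\varphi_\omega^\pm(x)$ are its \emph{outgoing} and \emph{incoming fields}. We use the conserved norm
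$$\|U\|_{1/2}^2:=\|P^{1/4}U\|_{L^2}^2+\|P^{-1/4}\pt U\|_{L^2}^2=8\pi\int\lambda\|\varphi_\omega\|^2d\omega .$$
The wave radiated by a source $G$ is
$$\cR[G](t)=\int_\R P^{-1/2}\sin\bigl((t-t')P^{1/2}\bigr)G(t')\,dt' .$$
If $G=2\re\int_0^\infty e^{-i\omega t}G_\omega\,d\omega$, then $\cR[G]$ has components
\begin{equation}\label{Duh}
\varphi_\omega=\frac i{2\lambda}\Pi G_\omega,\qquad\text{where }\ \langle\Pi G_\omega,\varphi\rangle=\int G_\omega\bar\varphi\,dV\ \text{ for all }\varphi\in\mathcal E_\omega .
\end{equation}

The next estimate holds at all frequencies. It is essential that it has no logarithmic loss.

\begin{lem}[Tube estimate]\label{lem-tube}
Let $\cT=\{|x|\le A\Om^{-1/2},\ A^{-1}\le y\le A\}$. For free waves $U$ and sources $G$ supported in $\R\times\cT$,
$$\|U\|_{L^2(\R\times\cT)}\le C_A\Om^{-1/2}\|U\|_{1/2},\qquad\|\cR[G]\|_{1/2}\le C_A\Om^{-1/2}\|G\|_{L^2}.$$
\end{lem}

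\begin{proof}
Write $x=(x_1,x_2,x'')$. By Plancherel's theorem in $t$ and duality, it suffices to show that for each $(x_1,x_2)$
$$\iint|y^{-\rho}\varphi|^2\,y\,dy\,dx''\lesssim\lambda\|\varphi\|^2 .$$
Take the Fourier transform in $x''$. For fixed $\xi''$ we have $d\xi_1d\xi_2=r\,dr\,d\theta$ with $r=|\xi|$. By \eqref{Bessel} and Cauchy-Schwarz in $\theta$, we need the norm on $L^2(r\,dr)$ of the operator with kernel $2K_{i\lambda}(yr)/\Gamma(i\lambda)$. By the Mellin transform, the square of this norm is
$$\sup_{\tau\in\R}\Bigl|\frac2{\Gamma(i\lambda)}\int_0^\infty K_{i\lambda}(r)r^{i\tau}dr\Bigr|^2
=\sup_{\tau\in\R}\frac{2\pi\lambda\sinh\pi\lambda}{\cosh\pi\lambda+\cosh\pi\tau}\le2\pi\lambda .\qedhere$$
\end{proof}

Let $\zeta\in C_0^\infty(\R^{n-1})$, $0\le\zeta\le1$, be equal to $1$ near $0$. For $\psi$ in the Schwartz space $\cS$, the \emph{beam} $\varphi=\Bm\psi\in\mathcal E_\omega$ is defined by
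$$(\varphi\circ\iota)^-(x)=h^{-\rho}\zeta(x)\psi(x/h).$$
It travels down the geodesic $x=0$. A change of $\zeta$ only produces $O(h^\infty)$ terms, so we take its support as small as needed. We call a family of operators \emph{regular} if it is smooth in $h\in[0,h_0]$ and in any other parameters, and each derivative is equicontinuous on $\cS$.

\begin{lem}[Beams]\label{lem-beam}
Fix $A\ge2$. There are regular operators $S_{h,y}$, $0\le y\le2A$, with regular adjoints, which at $h=0$ are the unitary operators
$$S_{0,y}\psi(X)=(i\pi)^{-\rho}\int e^{-2iX\cdot X'+iy^2|X'|^2}\psi(X')\,dX',$$
such that the following hold up to $O(h^\infty)$, uniformly for $\psi$ and $\Gamma$ in bounded sets.
\begin{enumerate}
\item[(a)] For $\varphi=\Bm\psi$ we have $\varphi(z)=h^{-\rho}y^{\rho-i\lambda}(S_{h,y}\psi)(x/h)$ when $|z|\le2A$, and $\varphi^+=h^{-\rho}(S_{h,0}\psi)(x/h)$ in $L^2(\R^{n-1})$.
\item[(b)] $|\varphi(z)|+|\varphi(\iota z)|\le C_Nh^{-\rho}y^\rho\langle x/h\rangle^{-N}$ for $|z|\le1$, with $C_N$ independent of $A$.
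\item[(c)] If $G=h^{-\rho}y^{\rho-i\lambda}\zeta(x)\Gamma(x/h,y)$ with $\Gamma\in C_0^\infty([A^{-1},A];\cS)$, then $\Pi G=\Bm\bigl(\int S_{h,y}^*\Gamma\,dy/y\bigr)$ in $\mathcal E_\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\cP(\iota z,x')=y/Q$, where $Q=1-2x\cdot x'+|z|^2|x'|^2$. With $x=hX$ and $x'=hX'$, formula \eqref{Poisson} reads
$$h^\rho y^{-\rho+i\lambda}\varphi(z)=C(-\lambda)h^{2\rho}\int Q^{-\rho+i/h^2}\zeta(hX')\psi(X')\,dX' .$$
Define $S_{h,y}\psi$ as $\zeta(hX)$ times the right side. For $|z|\le3A$, $Q$ is close to $1$. The phase $h^{-2}\log Q$ is smooth up to $h=0$, with derivatives of polynomial growth in $X,X'$, and its $X'$-gradient is $2(|z|^2X'-X)/Q$. We integrate by parts where $|X'|\ll|X|$ and use the decay of $\psi$ elsewhere. This shows that the integral and all its derivatives decay rapidly in $X$. The adjoint is treated in the same way. With Stirling's formula we obtain regularity, the first part of (a), and the second part for $|x|\le1$.

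For $|x|\ge1$ we must bound $(\varphi\circ\iota)^+$ on the unit ball. By \eqref{Bessel} it is a multiple of $\int e^{ix\cdot\xi}|\xi|^{-2i\lambda}h^\rho\tilde\psi(h\xi)\,d\xi$, with $\tilde\psi$ bounded in $\cS$. Each integration by parts with $\xi\cdot\nabla_\xi$ gains a factor $h$. This completes (a). It follows that $\bar\varphi\circ\iota$ is also a beam, up to $O(h^\infty)$, which gives (b).

For (c), the field $(\Pi G\circ\iota)^-(x')$ equals $C(\lambda)\int G\,(y/Q)^{\rho+i\lambda}dV$. Near $x'=0$ this is the stated formula. For $|x'|\ge c$ we have $\pa_y\log Q=2y/|z-\iota x'|^2\gtrsim1$, and integration by parts in $y$ gives $O(h^\infty\langle x'\rangle^{-2\rho})$.
\end{proof}

Since $\cP^\rho|\log\cP|^a\lesssim1+\cP^{2\rho}$ and $\int\cP^{2\rho}dx'$ is constant, differentiating \eqref{Poisson} also gives
\begin{equation}\label{domega}
\|\pa_\omega^a(\Bm\psi)\|_{L^\infty(\Hy^n)}\lesssim\omega^{C_a}.
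\end{equation}

Next we join beams into a chain. Fix $D\ge10$ and let
$$\gamma(z)=\iota(z+De_1),\qquad \mathcal D=\{x:|x|<1/(2D)\}.$$
The $q$-th link is the geodesic $\gamma^q\{x=0\}$. Since $\gamma(\infty)=0$, each link starts where the previous one ends. The isometry $\gamma$ maps $\{|z|\le1\}$ into $\{\frac1{D+1}\le|z|\le\frac1{D-1}\}$. Hence the discs $\gamma^q\mathcal D$, $q\ge0$, are disjoint and lie in $|x|<2/D$.

The map $\mu=\gamma\circ\iota$ fixes $0$, where its derivative is the identity. Let $|\mu'|$ be its conformal factor. Fix $\vartheta\in(0,1/n)$ with $\vartheta/2\pi$ a quadratic irrational, and define the regular family
$$\cU_h\psi(X)=e^{2i\cos\vartheta|X|^2}\,\zeta(hX)\,|\mu'(hX)|^\rho\,(S_{h,0}\psi)\bigl(\mu(hX)/h\bigr).$$
By Lemma \ref{lem-beam}(a) and covariance,
\begin{equation}\label{match}
\bigl|\bigl((\Bm\,\cU_h\psi)\circ\gamma^{-1}\bigr)^-\bigr|=|(\Bm\psi)^+|+O_{L^2}(h^\infty).
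\end{equation}
In particular $\cU_h$ is isometric up to $O(h^\infty)$ on bounded subsets of $\cS$.

\begin{lem}[Guided mode]\label{lem-mode}
After multiplying $\cU_h$ by a smooth unimodular function of $h$, there is a smooth family $\chi_h\in\cS$ with
$$\|\chi_h\|_{L^2}=1,\qquad\cU_h\chi_h=\chi_h+O(h^\infty),\qquad\chi_0=c\exp(ie^{i\vartheta}|X|^2).$$
For every smooth family $\psi_h\in\cS$ there is a smooth family $v_h\in\cS$ with
\begin{equation}\label{corr}
\cU_h(v_h+\psi_h)=v_h+\langle\psi_h,\chi_h\rangle\chi_h+O(h^\infty).
\end{equation}
If $\psi_h$ depends smoothly on further parameters, so does $v_h$, and $v_h=0$ for those parameters for which $\psi_h\equiv0$.
\end{lem}

\begin{proof}
Conjugating $\cU_0$ by $e^{i\cos\vartheta|X|^2}$ gives the kernel
$$(i\pi)^{-\rho}\exp i\bigl(\cos\vartheta\,(|X|^2+|X'|^2)-2X\cdot X'\bigr).$$
This is Mehler's kernel for $\exp(-\frac{i\vartheta}2(-\Delta_Y+|Y|^2))$, with $Y=\sqrt{2\sin\vartheta}\,X$. So $\cU_0$ is diagonal in a Hermite basis beginning with $\chi_0$, with eigenvalues $e^{-i\vartheta(\rho+j)}$, $j\ge0$. As $|1-e^{ij\vartheta}|\gtrsim1/j$, the operator $1-e^{i\rho\vartheta}\cU_0$ is invertible on $\cS\cap\chi_0^\perp$.

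We can therefore solve $\cU_h\chi_h=z_h\chi_h$ in formal power series in $h$, and sum by Borel's lemma. The isometry property gives $|z_h|=1+O(h^\infty)$, and we divide $\cU_h$ by $z_h/|z_h|$. In the same way we solve $(1-\cU_h)\tilde v_h+c_h\chi_h=\psi_h+O(h^\infty)$. Pairing with $\chi_h$ identifies $c_h$, and $v_h=\tilde v_h-\psi_h+c_h\chi_h$ satisfies \eqref{corr}.
\end{proof}

\section{Mirrors near infinity}\label{sec:mirror}

We work with metrics on the half space $M$ of the form
$$g=(1+b)^{-2}ds^2+e^{2s}dx^2 .$$
All $C^N$ norms on $M$ refer to $g_\Hy$. We call $g$, or $b$, \emph{admissible} if $b\in C_0^\infty$, $\|b\|_{C^{3n}}<\delta_0$, and
\begin{equation}\label{adm}
\int\bigl(|(1+b)\pa_sf|^2-\rho^2f^2\bigr)dV_g\ge\int Wf^2\,dV_g,\qquad f\in C_0^\infty,
\end{equation}
for a continuous $W\ge0$ which is not identically zero unless $b$ is. Here $\delta_0$ is small and fixed, so that $K\in[-\kappa_1,-\kappa_0]$ and the Sobolev norms used below are uniformly equivalent to the hyperbolic ones. Note that \eqref{adm} is a condition on each vertical line separately.

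An admissible metric is nontrapping and asymptotically hyperbolic. By \eqref{adm}, the operator $-\Delta_g-\rho^2$ is nonnegative and has a Green function \cite{PT}. Hence it has no threshold resonance, and its spectrum is purely absolutely continuous (see \cite[\S1]{CH}). We need two consequences.

First, $g-g_\Hy$ has compact support, so the wave operators exist and are complete by Kato-Birman theory \cite[\S XI.3]{RS}. A finite energy solution of $L_gU=0$ is thus asymptotic to free waves as $t\to\pm\infty$, and these define its fields $U^\pm$. Either field may be prescribed freely, and it determines $U$ and its conserved norms as in \S\ref{sec:beams}.

Second, the restriction theorem of Chen-Hassell \cite{CH} applies. For $2<r\le\infty$, it bounds the norm $L^{r'}\to L^r$ of the spectral measure of $(-\Delta_g-\rho^2)^{1/2}$ by $C\lambda^2\langle\lambda\rangle^C$. If $U$ has $C_0^\infty$ data, Plancherel's theorem then gives $U,\pt U\in L^r_zL^2_t$, so $U\in L^r(\R\times M)$. Since $U$ is uniformly Lipschitz,
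\begin{equation}\label{olddecay}
\bigl|\{t:\|U(t)\|_{L^\infty}\ge a\}\bigr|\le C_U\,a^{-r-n},\qquad0<a<1 .
\end{equation}

\begin{prp}[Mirrors]\label{prp-mirror}
Let $g$ be admissible, and let $\cO\subset\R^{n-1}$ be a closed ball disjoint from the projection of $\supp b$. Let $R(\omega,x)$ be measurable, with $|R|\le1$ and compact support in $(4m,\infty)\times{\rm int}\,\cO$. Fix $N_0$ and finitely many pairs $(U,U')$ of solutions of $L_gU=0$, with $H^\infty$ data, such that $U'^-=RU^+$.

Then, for a sequence $T\to\infty$, there are admissible functions $b+b_T$ such that $\supp b_T\subset\cO\times\{s\ge T/2\}$, $b_T\to0$ in every $C^N$, and the following holds. Let $g_T$ be the corresponding metric, and let $[U]$ be the solution for $g_T$ with the same data as $U$ at $t=0$. Then, uniformly on $M$ and with all derivatives,
\begin{align}
[U]-U\to0,\quad[U']-U'&\to0&&\text{for }|t|\le T,\label{mir1}\\
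[U](t)-[U'](t-2T)&\to0&&\text{for }T\le t\le N_0T.\label{mir2}
\end{align}
\end{prp}

\begin{proof}
All these solutions will be uniformly bounded in every $H^N$. By interpolation it is enough to show that the differences are small in $L^2+L^\infty$. By the energy identity and a diagonal argument, we may assume that $R$ is smooth with $|R|<1$, and that $\phi=U^+\in C_0^\infty((m,\infty)\times\R^{n-1})$.

\emph{The metric.} Take $V_T=\pa_\sigma w_T+w_T^2$ from Lemma \ref{lem-inv}. Let $\beta(\sigma,x)$ solve
$$\rho\,\pa_\sigma\beta+2\rho^2\beta+\rho^2\beta^2=V_T,\qquad\beta(-\infty,x)=0 .$$
This equation is exponentially stable near $0$. So $\beta\to0$ with all derivatives, and $\beta=O(T^{-\infty})$ for $\sigma\notin[0.8T,1.2T]$. Let $\chi_1(\sigma/T)$ be a cutoff equal to $1$ on that interval and supported in $(0.7T,1.3T)$. Let $\chi_2(\sigma/T,x)\ge0$ be supported in $(0.6T,1.4T)\times\cO$, and equal to $1$ when $0.7T\le\sigma\le1.3T$ and $x$ is in the projection of $\supp R$. Set
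$$b_T=\chi_1\beta+T^{-3}\chi_2,\qquad s=\sigma+\int_{-\infty}^\sigma b_T\,d\sigma' .$$
The second formula makes $b_T$ a function of $(s,x)$. Its $x$-derivatives grow at most polynomially in $T$, and in the $C^N$ norm each carries a factor $e^{-s}$. Thus $b_T\to0$ in $C^N$.

Beyond $\supp b$, the variable $\sigma$ is vertical arclength. The vertical part of $e^{\rho s}L_{g_T}e^{-\rho s}$ is $\pt^2-\pa_\sigma^2+m^2+\tilde V$, where
$$\tilde V=\rho\,\pa_\sigma b_T+2\rho^2b_T+\rho^2b_T^2,\qquad\|\tilde V-V_T\|_{L^2}=O(T^{-2}).$$
With $\tilde w=\chi_1w_T+\rho T^{-3}\chi_2$ we find
$$\tilde V-\pa_\sigma\tilde w-\tilde w^2=(2\rho^2+o(1))\,T^{-3}\chi_2\ge0 .$$
Completing the square gives \eqref{adm}, so $g_T$ is admissible.

\emph{The waves.} Let $v$ and $v_\pm$ be as in Lemma \ref{lem-inv}. Put $Jv=2\re e^{-\rho s}\chi(s)v$, where the fixed cutoff $\chi$ equals $1$ for large $s$ and is supported in $s>0$, beyond $\supp b$. By \eqref{Bessel} and the definition of the fields, $U(t_1)$ and $U'(-t_1)$ are close in energy to $Jv_+(t_1)$ and $Jv_-(2T-t_1)$ when $t_1$ is large. Below, ``small'' means tending to $0$ when first $T\to\infty$ and then $t_1\to\infty$.

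By non-stationary phase, $v_+$ decays rapidly in $t$ for $0\le\sigma\le c|t|$, and likewise $v_-$ with $t-2T$ in place of $t$. The horizontal part of $\Delta_{g_T}$ carries the factor $e^{-2s}$. Therefore, for $0\le t\le N_0T$,
\begin{equation}\label{resid}
\|L_{g_T}Jv(t)\|_{L^2}+\|Jv(t)\|_{L^\infty}\lesssim\langle t\rangle^{-2}+\langle t-2T\rangle^{-2}+T^{-2}.
\end{equation}
At $t=t_1$ we have $v=v_++O(T^{-\infty})$ on $\sigma\le0.8T$. By the norm identities in Lemma \ref{lem-inv}, the energy of $v(t_1)$ in the remaining region tends to $0$. Also $[U]-U\to0$ on $[0,t_1]$, by finite speed of propagation. Hence \eqref{resid} shows that $[U]-Jv$ is small in energy on $[t_1,2T-t_1]$. In particular $[U]$ is small in $L^2+L^\infty$ there, and so is $U$. This proves \eqref{mir1} for $U$ and $t\ge0$. The same argument applies to $U'$, and to negative times after reversing $t$. It also proves \eqref{mir2} for $t\le2T-t_1$, where both terms are small.

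For $2T-t_1\le t\le N_0T$, the function $v_-$ is $O(T^{-\infty})$ on $\sigma\ge T/2$, and $v-v_-$ is $O(T^{-\infty})$ on $0\le\sigma\le cT$. So $J(v-v_-)$ satisfies \eqref{resid} with $T^{-2}$ alone on the right. At $t=2T-t_1$ it is close in energy to $[U](t)-[U'](t-2T)$. It therefore stays close, and \eqref{mir2} follows.
\end{proof}

\section{Super-critical case: proof of Theorem \ref{thm-blow}}\label{sec:blow}

\subsection{A blow-up criterion}
The condition $p>p_*$ is equivalent to $2p'-\rho-2<-\frac12$, where $p'=p/(p-1)$. Fix $\delta\in(0,\frac14)$ with $2p'-\rho-2<-\frac12-\delta$. Fix an integer $d\ge2p'$, a nonzero $\phi_1\in C_0^\infty((-1,0))$, and a smooth $\phi_2$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, both nonnegative. For a point $z_*$, with $r={\rm dist}(z,z_*)$, and for $\La\ge2$, put
$$\Psi=(\sinh r)^{-\rho}\bigl(\phi_1(\La(t+r))\,\phi_2(\La r)\bigr)^d,\qquad
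\mathcal I(u)=\int_{t=-1}(\Psi\,\pt u-u\,\pt\Psi)\,dV .$$
The following lemma is an instance of the standard test function method.

\begin{lem}\label{lem-test}
Suppose that $g=g_\Hy$ on $B(z_*,2)$ and $F(u)\ge|u|^p-1$. If $L_gu=F(u)$ on $[-1,0]\times B(z_*,2)$, then $\mathcal I(u)\le C_0\La^{-1/2-\delta}$, where $C_0$ is independent of $u$, $F$ and $\La$.
\end{lem}

\begin{proof}
Testing the equation against $\Psi$ and using Young's inequality,
$$\mathcal I(u)=\iint_{t>-1}\bigl(uL_g\Psi-F(u)\Psi\bigr)\le\iint_{t>-1}\bigl(|L_g\Psi|^{p'}\Psi^{1-p'}+\Psi\bigr).$$
On radial functions, $(\sinh r)^\rho L_g(\sinh r)^{-\rho}=\pt^2-\pa_r^2+m^2+\rho(\rho-1)\sinh^{-2}r$. The operator $\pt^2-\pa_r^2$ contributes only where $\La r\in[1,2]$. So the right side is at most
$$C\La^{2p'-\rho-2}+C\La^{-1}\int_{1/\La}^1r^{\rho-2p'}dr\le C_0\La^{-1/2-\delta}.\qedhere$$
\end{proof}

We say that given $C_0^\infty$ data \emph{concentrate} if there are $t_*$, $z_*$ and $\La$ such that $g=g_\Hy$ on $B(z_*,2)$, the solution is smooth on $[0,t_*-1]$, and $\mathcal I(u(t_*+\cdot))>C_0\La^{-1/2-\delta}$. By uniqueness and Lemma \ref{lem-test}, such data have no global solution. Concentration persists under small changes of $F$ and of the data in $C^{3n}$ (keeping $F(0)=0$ and a fixed support for the data), and under changes of $g$ outside a large compact set.

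\begin{prp}\label{prp-step}
Let $b$ be admissible and $\theta\in C_0^\infty\times C_0^\infty$. Let $F\in C^\infty(\R)$ vanish near $0$. Let $\cO$ be a closed ball with center $x_0$, disjoint from the projection of $\supp b$. Given $N\ge3n$ and $\ep'>0$, there are $\ep\in(0,\ep')$ and smooth compactly supported $b_1,F_1,\theta_1$, of norm less than $\ep'$ in $C^N$, such that:
\begin{enumerate}
\item $b+b_1$ is admissible and $\supp b_1\subset\cO\times\{s>N\}$;
\item $F_1\ge0$, $\supp F_1\subset\{0<|u|<\ep'\}$ and $|F_1|+|uF_1'|\le\ep'|u|^p$;
\item $\theta_1$ is supported within distance $4$ of $(x_0,1)$;
\item the data $\ep(\theta+\theta_1)$ concentrate for $b+b_1$ and $F+F_1$.
\end{enumerate}
\end{prp}

\begin{proof}[Proof of Theorem \ref{thm-blow}]
Start with $b=0$, $\theta=0$, and with $F$ obtained by cutting off $|u|^p$ in a small neighborhood of $0$. Apply Proposition \ref{prp-step} repeatedly, using disjoint balls $\cO$ in a bounded set. Let $N\to\infty$ and $\ep'\to0$ so fast that the sum of all later changes preserves each concentration already obtained. The three series converge in every $C^N$. The limiting data are in $C_0^\infty$, the limiting $F$ satisfies \eqref{Fp} and $F\ge|u|^p-1$, and the limiting metric has the required curvature.
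\end{proof}

The rest of this section proves Proposition \ref{prp-step}. Take $x_0=0$, write $\cK=\supp b$, and choose $D\ge10$ with $\{|x|\le4/D\}\subset\cO$. Then $\cK\subset\{|x|>4/D\}$. Since $\gamma^{-1}z=\iota z-De_1$, we also have
\begin{equation}\label{Kfar}
\gamma^{-q}\cK\subset\{|z+De_1|\le D/4\},\qquad q\ge1 .
\end{equation}

\subsection{Frequency doubling}
We shall take $F_1(u)=\kappa\alpha f(u/\alpha)$, with small $\kappa,\alpha>0$ and $f\in C_0^\infty(\R\setminus\{0\})$, $0\le f\le u^2$. We now choose $f$.

Let $\Om$ be large, $\nu\in I=(1,1.3)$ and $X=\Om^{1/2}x$. Objects with index $l$ have frequency $\omega=l\Om\nu$. For $l=1,2$ write
$$\Om^{-\rho/2}\,\Bm\chi_h=y^{-il\Om\nu}W_l(X,y).$$
By Lemma \ref{lem-beam}, on compact subsets of $\Hy^n$ and modulo $O(\Om^{-\infty})$ terms, which we discard, $W_l$ is a smooth function of $(\Om^{-1/2},\nu,y)$ with values in $\cS$. A Gaussian integral gives its limit as $\Om\to\infty$:
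$$W_l^\infty=c\,(l\nu)^{\rho/2}(y/Z)^\rho\exp(-il\nu|X|^2/Z),\qquad Z=y^2+e^{i\vartheta}.$$
These functions belong to $L^3(y^{-n}dX\,dy)$. Moreover
$$\varkappa:=\iint(W_1^\infty)^2\,\overline{W_2^\infty}\,\frac{dX\,dy}{y^n}=c'\nu^{\rho/2}\int_0^\infty(y/Z)^\rho\,\frac{dy}y\ne0,$$
because $0<\rho\arg Z<1/2$. For $a=(a_1,a_2)\in\mathbb C^2$ with $|a|\le2$, expand
\begin{equation}\label{harm}
f\Bigl(2\re\sum_{l=1,2}a_lW_le^{-il\Theta}\Bigr)=\sum_{l\in\mathbb Z}\Gamma_l(X,y)e^{-il\Theta}.
\end{equation}
For $\Om=\infty$ consider the system
\begin{equation}\label{limitode}
\frac{da_l}{d\tau}=\frac i{2l\nu}\iint\Gamma_l\,\overline{W_l^\infty}\,\frac{dX\,dy}{y^n},\qquad l=1,2 .
\end{equation}
If $f$ is replaced by $u^2$, it becomes the second harmonic system of \cite{ABDP},
$$\dot a_1=i\nu^{-1}\bar\varkappa\,\bar a_1a_2,\qquad\dot a_2=i(4\nu)^{-1}\varkappa\,a_1^2 .$$
This conserves $|a_1|^2+4|a_2|^2$, and the solution with $a(0)=(1,0)$ has $2|a_2|=\tanh(|\varkappa|\tau/2\nu)$. As $f\uparrow u^2$, the right side of \eqref{limitode} converges uniformly to this system, by dominated convergence. We can therefore fix $\tau_*$, and then $f$, such that on $[0,\tau_*+1]$ the solutions with $a(0)\in[0,1]\times\{0\}$ satisfy $|a|<3/2$, and
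\begin{equation}\label{eff}
2|a_2(\tau)|>2^{-\delta/2}\qquad\text{if }a(0)=(1,0),\quad\tau_*\le\tau\le\tau_*+1,\quad\nu\in\bar I .
\end{equation}

Let $f=0$ on $[-c_f,c_f]$. By Lemma \ref{lem-beam}(b) we can fix $A$ so that the argument of $f$ in \eqref{harm} is less than $c_f/4$ in modulus outside the tube $\cT$ of Lemma \ref{lem-tube}. Then $G_l=y^{-il\Om\nu}\Gamma_l$ is supported in $\cT$, and $\Gamma_l=O(|l|^{-\infty})$ with all derivatives. By Lemma \ref{lem-beam}(c), for $l\ge1$,
\begin{equation}\label{psil}
\frac{i\Om}{2\lambda}\,\Pi G_l=\Om^{-\rho/2}\,\Bm\psi_l+O(\Om^{-\infty}),
\end{equation}
where $\psi_l\in\cS$ is smooth in $(\Om^{-1/2},\nu,a)$, uniformly in $l$, and vanishes at $a=0$. Pairing \eqref{psil} with $\Bm\chi_h$ shows that the system
\begin{equation}\label{ode}
\frac{da_l}{d\tau}=\langle\psi_l,\chi_h\rangle,\qquad l=1,2,
\end{equation}
converges to \eqref{limitode}. So its solutions also satisfy $|a|<3/2$ and \eqref{eff} when $\Om$ is large. For $l=1,2$, let $v_l$ be the solution of \eqref{corr} for $\psi_l$.

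\subsection{Parameters}
Let $\Om_0$ be large, and set
$$\ep=\Om_0^{-1},\qquad E_0=\Om_0^{-2(N+n+2)},\qquad\Om_j=2^j\Om_0,\qquad E_j=2^{-\delta j}E_0 .$$
Up to a constant, $E_j$ will be the energy at frequency $\Om_j$. Let $J$ be the first index such that $\La:=\Om_J$ satisfies $\La^\delta E_0\ge\Om_0$. Then $J\lesssim\log\Om_0$ and
\begin{equation}\label{enough}
(E_J/\La)^{1/2}\ge\Om_0^{1/2}\La^{-1/2-\delta}.
\end{equation}
Put
$$\alpha=\La^{-C_2},\qquad B_j=\alpha^{-2}E_j\Om_j^{\rho-1},\qquad\kappa=\La^{-C_3}.$$
We choose $C_2$, then $C_3$, then $\Om_0$, and finally $T$, each sufficiently large. In particular, the $B_j$ exceed any prescribed power of $\La$, and $F_1$ has the required size.

A quantity is \emph{negligible} if it is $O(\Om_0^{-\infty})$. We write $\cM$ for any bound $C\Om_0^{C}$ whose exponent is independent of $C_3$. Finally, choose $\beta_0,\dots,\beta_J\in C_0^\infty(I)$, with values in $[0,1]$ and $|\pa^a\beta_j|\lesssim J^a$, such that $\beta_j=1$ on $[1.1,1.2]$ and, for $j<J$, on $\supp\beta_{j+1}$.

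\subsection{The passes}
For $0\le q\le Q$ we define free waves $U_q$ and $V_q$. They describe the solution before and after it passes along the $q$-th link. Each is written in the coordinates of that link, that is, it is to be composed with $\gamma^{-q}$.

\emph{Transport.} For $q<q_0$, the waves $U_q=V_q$ have components
\begin{equation}\label{U0}
\varphi_\omega=(E_0/2\pi\Om_0^3)^{1/2}\,\beta_0(\omega/\Om_0)\,\Bm\chi_h .
\end{equation}
They are $O(\Om_0^{-2})$ in $C^{N+1}$. The distance from $\gamma^q\cT$ to $\cK$ grows linearly in $q$. We take $q_0\le\cM$ so large that this distance exceeds $10\max_jB_j$ for $q\ge q_0$.

\emph{Cascade.} Next come the levels $j=0,\dots,J-1$. At level $j$ write $\Om=\Om_j$, $B=B_j$ and $\eta=\kappa/\Om$. For $H$ compactly supported in $I$, define the chirped pulse
\begin{align}
\Ch_l[H](t)&=\Bigl(\frac{lB}{2\pi i}\Bigr)^{1/2}\int e^{il(B\nu^2/2-\Om\nu t)}H(\nu)\,d\nu\notag\\
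&=e^{-il\Om^2t^2/2B}\bigl(e^{i\pa_\nu^2/2lB}H\bigr)(\Om t/B).\label{chirp}
\end{align}
Let $a(\tau,\nu)$ solve \eqref{ode} with $a(0,\nu)=(\beta_j(\nu),0)$. The level consists of $\lceil\tau_*/\eta\rceil$ passes, corresponding to $\tau=0,\eta,2\eta,\dots$. Evaluating $a_l$, $v_l$ and $\psi_l$ at $a(\tau,\nu)$, we set
\begin{align*}
U_q&=2\re\,\alpha\Om^{-\rho/2}\sum_{l=1,2}\Ch_l\bigl[\Bm(a_l\chi_h+\eta v_l)\bigr],\\
V_q&=U_q+2\re\,\eta\alpha\Om^{-\rho/2}\sum_{1\le l\le\Om_0}\Ch_l[\Bm\psi_l].
\end{align*}
Let $Q$ be the last pass of level $J-1$.

\emph{Focusing.} In the coordinates of link $Q$, let $z_*=(0,\La^{-1/2})$. Fix a nonzero $\beta_*\in C_0^\infty((1.1,1.2))$ with $0\le\beta_*\le1$, and a small $c>0$. Define the free wave $U_{Q+1}$ by
\begin{equation}\label{focus}
U_{Q+1}^-=c\,(E_J/\La^3)^{1/2}\beta_*(\omega/\La)\,\cP(z_*,x)^{\rho+i\lambda}\,\zeta(\La^{1/2}x).
\end{equation}

We measure linear solutions in the conserved norm
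$$\|w\|_*=\sum_{a\le2n}\|(\La^{-1}\pt)^aw\|_{1/2},$$
and we record five properties of these waves.

\medskip
\noindent{\bf (P1) The nonlinearity turns $U_q$ into $V_q$.} \emph{For a pass at level $j$, we have $|(\La^{-1}\pt)^aU_q|\le C_a\alpha$ everywhere, and $|U_q|\le c_f\alpha/2$ outside $\Sigma=(B/\Om)I\times\cT$. Moreover, with $C_1=C_1(n)$,}
\begin{equation}\label{kick}
\bigl\|\cR[F_1(U_q)]-(V_q-U_q)\bigr\|_*\le\eta\alpha\La^{C_1}B^{-1/2}+\kappa^2\cM .
\end{equation}

The terms containing $v_l$ have size $\kappa\cM$. Each Schwartz seminorm of $(e^{i\pa_\nu^2/2lB}-1)H$ is bounded by $B^{-1}$ times a $C^a$ norm of $H$. So, by \eqref{domega} and \eqref{chirp}, $U_q/\alpha$ equals the argument of $f$ in \eqref{harm}, taken at
$$\nu=\Om t/B,\qquad\Theta=\Om^2t^2/2B+\Om\nu\log y,$$
up to an error $\La^C/B+\kappa\cM$. The same holds for time derivatives. This proves the pointwise claims.

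Now use \eqref{harm}, and then \eqref{chirp} again. In $L^2(\R\times\cT)$, and with $2n$ time derivatives, we get
$$F_1(U_q)=\kappa\alpha\Bigl(G_0|_{\nu=\Om t/B}+2\re\sum_{1\le l\le\Om_0}\Ch_l[G_l]+O(\La^CB^{-1/2}+\kappa\cM)\Bigr).$$
The term $G_0$ varies on the time scale $B/\Om$. It is therefore negligible at frequencies $|\omega|\ge m$, which are the only ones that $\cR$ sees. Now \eqref{kick} follows from \eqref{Duh}, \eqref{psil} and Lemma \ref{lem-tube}.

\medskip
\noindent{\bf (P2) One mirror turns each $V_q$ into $U_{q+1}$.} \emph{There is $R$, supported in $[\Om_0,2\La]\times\{|x|\le2/D\}$ and with $|R|\le1$, such that the waves with incoming fields $RV_q^+-U_{q+1}^-$ have norms $\|\cdot\|_*$ whose sum is at most $\kappa\cM$.}

The discs $\gamma^q\mathcal D$ are disjoint, $V_q^+$ is negligible off $\gamma^q\mathcal D$, and $U_{q+1}^-$ is supported there. So it suffices to show that $|U_{q+1}^-|\le|V_q^+|$ after changes of the allowed size; we then define $R$ on each disc as the quotient.

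During transport, this follows from \eqref{match} and Lemma \ref{lem-mode}. Within a level, \eqref{corr} and \eqref{ode} give
$$\cU_h(a_l\chi_h+\eta v_l+\eta\psi_l)\big|_\tau=(a_l\chi_h+\eta v_l)\big|_{\tau+\eta}+O(\eta^2)+O(\Om^{-\infty}).$$
So \eqref{match} applies with an error $\kappa^2\cM$ in each pass.

At the start of a level we may ignore the $O(\eta)$ terms, at a cost $\kappa\cM$. The coefficient of $\Bm\chi_h$ in the first wave of level $j$, at $\omega=\Om_j\nu$, has modulus $(E_j/2\pi\Om_j^3)^{1/2}\beta_j(\nu)$. For $j=0$ this agrees with \eqref{U0}. For $j\ge1$, the preceding wave has, at that frequency, a coefficient of modulus $(E_{j-1}/2\pi\Om_j^3)^{1/2}\,2|a_2|$. This is larger, by \eqref{eff}. Similarly, by Lemma \ref{lem-beam}(a), $|V_Q^+|\gtrsim(E_J/\La^3)^{1/2}\La^{\rho/2}$ on the support of \eqref{focus}. Since $\cP(z_*,x)\le\La^{1/2}$, this dominates \eqref{focus} when $c$ is small.

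\medskip
\noindent{\bf (P3) The waves do not see $\cK$.} \emph{Each of the waves $U_q,V_q$ is bounded by $\cM\langle t\rangle^{-2}$ on $\Hy^n$, and $L_g$ applied to it is negligible in $L^1_tH^{3n}$. For $U_{Q+1}$, the second claim is made only for $t\le0$.}

The first claim follows from two integrations by parts in $\omega$, as in \eqref{domega}, and it holds for derivatives too. For $q\le Q$, Lemma \ref{lem-beam}(b) and \eqref{Kfar} show that the waves are negligible near $\cK$. So are their derivatives, by elliptic regularity. Interpolating the two bounds gives the second claim.

For $U_{Q+1}$, insert \eqref{focus} in \eqref{Poisson}. The $\omega$-derivative of the phase is
\begin{equation}\label{phase}
-t+\frac\omega\lambda\log\frac{\cP(z_*,x')}{\cP(z,x')} .
\end{equation}
For $t\le0$ and $z$ near $\gamma^{-Q}\cK$, this is at least $1+|t|$, by \eqref{Kfar}. We conclude by integrating by parts.

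\medskip
\noindent{\bf (P4) The first wave has compactly supported data.} \emph{Up to an error negligible in every $H^a$, the data of $U_0$ are supported within distance $4$ of $(0,1)$.}

Take $\phi\in C_0^\infty((\frac12,2))$ with $\int\phi\,dy/y=1$. The regular family $\int\phi\,S_{h,y}^*S_{0,y}\,dy/y$ is the identity at $h=0$. By formal inversion, it maps some smooth family $\tilde\chi_h$ to $\chi_h+O(h^\infty)$. Apply Lemma \ref{lem-beam}(c) with $\Gamma=\phi\,S_{0,y}\tilde\chi_h$, together with \eqref{Duh}. This writes $U_0=\cR[G]$ up to a negligible error, where $G_\omega$ is $y^{-i\lambda}$ times a symbol in $\omega$ and is supported in $\supp\zeta\times[\frac12,2]$. By non-stationary phase, $G$ is negligible for $|t|\ge1$. Cut it off to $|t|\le2$ and use finite speed of propagation.

We define $\ep\theta_1$ to be the resulting data. Thus $\|\theta_1\|_{C^N}=O(\Om_0^{-1})$.

\medskip
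\noindent{\bf (P5) The last wave focuses.} \emph{We have $|U_{Q+1}|\lesssim E_J^{1/2}$ for $t\le-1$, and $\mathcal I(U_{Q+1})\gtrsim(E_J/\La)^{1/2}$.}

Seen from $z_*$, the factor $\zeta(\La^{1/2}x)$ is a fixed smooth function on the sphere at infinity. Hence $U_{Q+1}$ and its derivatives along rotations about $z_*$ are $O(E_J^{1/2})$ in $H^1$. Sobolev's inequality in polar coordinates gives the first bound for $r\ge1/2$. For $r\le1/2$ and $t\le-1$, the quantity \eqref{phase} exceeds $|t|/3$, so the wave is negligible.

The spherical mean of $\varphi_\omega$ is $\varphi_\omega(z_*)$ times the spherical function. By \eqref{Poisson} and the usual asymptotics of the latter, for $r$ near $1$ this mean is a positive constant times
$$(E_J/\La^3)^{1/2}\beta_*(\omega/\La)(\sinh r)^{-\rho}\bigl(e^{-i\lambda r}+e^{-i\pi\rho}e^{i\lambda r}+O(\La^{-1})\bigr).$$
Near $t=-1$ the second exponential is non-stationary in $\omega$. With $\hat\beta(\tau)=\int\beta_*(\nu)\cos\nu\tau\,d\nu$, we obtain
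$$\mathcal I(U_{Q+1})=c'(E_J/\La)^{1/2}\Bigl(\int\hat\beta'\,\phi_1^d\,d\tau+O(\La^{-1})\Bigr),\qquad c'>0 .$$
The integral is positive, because $\hat\beta'>0$ on $(-1,0)$.

\subsection{End of the proof of Proposition \ref{prp-step}}
Let $U_{\rm old}$ be the linear solution for $g$ with data $\theta$. By (P3), we may replace $U_q$ and $V_q$ by the solutions for $g$ with the same data, making negligible changes to them and to the relevant fields. Apply Proposition \ref{prp-mirror}, with $R$ from (P2) and $N_0=2Q+3$, to these waves and to $U_{\rm old}$, each paired with its reflection. Put $b_1=b_T$.

Let $[U]_q$ be the linear solution for $g_T$ whose data at $t=2qT$ are those of $U$ at $t=0$. Below, $o(1)$ refers to $T\to\infty$; for functions it is meant uniformly, with all derivatives. The $q$-th \emph{period} is the set of $t\ge0$ with $|t-2qT|\le T$, except that the last one ends at $t_*-1$, where $t_*=2(Q+1)T$. By \eqref{mir1}, on the $q$-th period $[U_q]_q$ equals $U_q(\cdot-2qT)$ up to negligible and $o(1)$ terms. By \eqref{mir2} and (P2),
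\begin{equation}\label{reflect}
[V_q]_q=[U_{q+1}]_{q+1}+r_q+Z,\qquad\sum_q\|r_q\|_*\le\kappa\cM,
\end{equation}
where $r_q$ and $Z$ are linear solutions and $Z=o(1)$ on all later periods. As $U_{\rm old}$ is smooth and independent of $\Om_0$, the field $RU_{\rm old}^+$ is negligible. So $[U_{\rm old}]_0$ is the sum of a negligible solution and one that is $o(1)$ after period $0$.

Let $u$ be the nonlinear solution with data $\ep(\theta+\theta_1)$. Let $u^q$ be the linear solution which has the same data as $u$ at the start of the $q$-th period. We claim that $u$ exists up to $t_*-1$, and that
\begin{equation}\label{boot}
u^q=[U_q]_q+w_q+Z_q,\qquad\|w_q\|_*\le\alpha\La^{-2n-1},
\end{equation}
where $Z_q=o(1)$ from the $q$-th period on. For $q=0$ the term $\ep[U_{\rm old}]_0$ is to be added, and then \eqref{boot} holds with negligible $w_0$, by (P4).

Assume \eqref{boot} up to the index $q$. By Sobolev's inequality, $|\pt^aw_q|\lesssim\alpha/\La$ for $a\le n$. By (P3), and by \eqref{olddecay} when $q=0$, the times in the period at which $\|u^q\|_{L^\infty}\ge c_f\alpha/2$ form a set of measure at most $\cM$, independently of $T$. At all other times $F_1(u)=0$, as long as $u$ is close to $u^q$. Also, $u^q-Z_q$ has $H^{2n}$ norm at most $\cM$, and $F_1$ vanishes near $0$. So the Moser estimate gives $\|F_1(u)\|_{H^{2n}}\le\kappa\cM$. By the energy inequality and continuity, $u$ exists throughout the period, and
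\begin{equation}\label{crude}
\|(u-u^q,\pt u-\pt u^q)\|_{H^{2n+1}\times H^{2n}}\le\kappa\cM .
\end{equation}
Here we used that $|u|\lesssim\Om_0^{-1}$, by \eqref{U0}, (P1) and (P5), so that the old nonlinearity $F(u)$ vanishes. For the transport passes, \eqref{reflect} and \eqref{crude} give
$$\|w_{q+1}\|_*\le\|w_q\|_*+\|r_q\|_*+\kappa\cM .$$

The cascade has about $1/\kappa$ passes, so there we need a sharper bound. By (P1), $F_1(u)$ and $F_1(U_q)$ are both supported in $\Sigma$ (translated by $2qT$ and moved by $\gamma^q$). We have
$$u^{q+1}=u^q+\cR[F_1(U_q)]+\cR[F_1(u)-F_1(U_q)],$$
with the sources restricted to the period. By the choice of $q_0$ and finite speed of propagation, the data of these radiated waves at $t=2qT$ can be computed on $\Hy^n$. For the same reason, Lemma \ref{lem-tube} applies to $w_q$ on $\Sigma$. The chain rule, (P1) and the pointwise bounds on $w_q$ give, for $a\le2n$,
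$$\bigl|(\La^{-1}\pt)^a\bigl(F_1(u)-F_1(U_q)\bigr)\bigr|\le C\kappa\,1_\Sigma\sum_{a'\le a}\bigl|(\La^{-1}\pt)^{a'}(u-U_q)\bigr| .$$
Using \eqref{crude} and both parts of Lemma \ref{lem-tube}, we conclude that
$$\|\cR[F_1(u)-F_1(U_q)]\|_*\le C\kappa\Om^{-1}\|w_q\|_*+\kappa^2\cM+o(1),$$
where $C$ is independent of $C_2$ and $C_3$. Together with \eqref{kick} and \eqref{reflect}, this yields the decomposition \eqref{boot} for $q+1$, with
$$\|w_{q+1}\|_*\le(1+C\eta)\|w_q\|_*+\eta\alpha\La^{C_1}B^{-1/2}+\|r_q\|_*+\kappa^2\cM+o(1).$$
The sum of $\eta$ over all passes is at most $(\tau_*+1)J\lesssim\log\La$. Hence
$$\|w_{q+1}\|_*\le\La^{C}\Bigl(\alpha\max_jB_j^{-1/2}+\kappa\cM\Bigr)+o(1),$$
again with $C$ independent of $C_2$ and $C_3$. Taking $C_2$, $C_3$, $\Om_0$ and $T$ large, in this order, closes the induction.

The solution is bounded, and hence smooth, on $[0,t_*-1]$. At the final time, $u$ and $\pt u$ differ from the values of $U_{Q+1}$ and $\pt U_{Q+1}$ at $t=-1$ by $O(\alpha)$. So (P5) and \eqref{enough} give
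$$\mathcal I(u(t_*+\cdot))\ge c\,\Om_0^{1/2}\La^{-1/2-\delta}-C\alpha>C_0\La^{-1/2-\delta}.$$
Thus the data concentrate. This proves Proposition \ref{prp-step}, and with it Theorem \ref{thm-blow}.\qed

\section{Appendix}

Here we show that a one-dimensional potential can be arbitrarily small and still have a prescribed reflection coefficient, provided that a long delay is allowed. The reason is that $m>0$, so different frequencies have separated by the time they are reflected.

\begin{lem}\label{lem-inv}
Let $R\in C_0^\infty((4m,\infty)\times\R^{n-1})$ with $|R|<1$. For large $T$ there are real smooth functions $V_T(\sigma,x)$ and $w_T(\sigma,x)$, vanishing when $R(\cdot,x)=0$, such that:
\begin{enumerate}
\item $V_T\to0$ uniformly with all derivatives, and these are $O((T+|\sigma|)^{-\infty})$ for $\sigma\notin[0.8T,1.1T]$.
\item $V_T=\pa_\sigma w_T+w_T^2$, where $w_T\to0$ uniformly and $w_T=O(T^{-\infty})$ off that interval.
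\item For $\phi\in C_0^\infty((m,\infty)\times\R^{n-1})$, let
$$v_+=\int e^{i\lambda\sigma-i\omega t}\phi\,d\omega,\qquad v_-=\int e^{-i\lambda\sigma-i\omega(t-2T)}R\phi\,d\omega .$$
There is a solution of $(\pt^2-\pa_\sigma^2+m^2+V_T)v=0$, supported over the projection of $\supp\phi$, whose derivatives are bounded uniformly in $T$. It satisfies $v=v_++v_-+O(T^{-\infty})$ in every $H^a(\{\sigma\le0.8T\})$, uniformly in $t$, and $\|\pt^av(t)\|_{L^2}=\|\pt^av_+(t)\|_{L^2}$ for all $a$.
\end{enumerate}
\end{lem}

\begin{proof}
We treat $x$ as a parameter. Put $r(\lambda)=Re^{2iT\omega}$ for $\lambda>0$, and $r(-\lambda)=\overline{r(\lambda)}$. Then $r\in C_0^\infty(\R\setminus\{0\})$ and $|r|<1$. By inverse scattering on the line (Faddeev; Deift-Trubowitz \cite{DT}), $r$ is the left reflection coefficient of a unique real decaying potential $V_T$ without bound states. The transmission coefficient $\mathsf t$ is the outer function of modulus $(1-|r|^2)^{1/2}$, so it is smooth and independent of $T$. The Jost solutions satisfy $\bar f_-+rf_-=\mathsf tf_+$, and the Marchenko equation reads
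\begin{gather*}
f_-(\sigma,\lambda)=e^{-i\lambda\sigma}\Bigl(1+\int_0^\infty k_\sigma(\xi)e^{i\lambda\xi}d\xi\Bigr),\qquad V_T=2\,\pa_\sigma\bigl(k_\sigma(0)\bigr),\\
(1+H)k_\sigma=-\Phi(2\sigma-\cdot),\qquad\Phi(\xi)=\frac1{2\pi}\int r(\lambda)e^{-i\lambda\xi}d\lambda .
\end{gather*}
Here $H$ is the operator on $L^2(0,\infty)$ with kernel $\Phi(2\sigma-\xi-\xi')$.

We have $\|H\|\le\sup|R|<1$. The derivatives of $H$ in $(\sigma,x)$ are uniformly bounded, and so are the Sobolev norms of $\Phi$. Hence all derivatives of $k_\sigma$ are uniformly bounded in $L^2$. Likewise, the kernel of $H(1+H)^{-1}=H-H(1+H)^{-1}H$ has uniformly bounded derivatives. Its value at $(0,0)$ is $-k_\sigma(0)$.

On $\supp r$ the group velocity $|\lambda|/\omega$ lies in $(0.9,1)$. So $\Phi(\xi)=O((T+|\xi|)^{-\infty})$ for $\xi\le1.6T$, which gives the decay of $k_\sigma$ and $V_T$ for $\sigma\le0.8T$. The right reflection coefficient is $-\bar r\,\mathsf t/\bar{\mathsf t}$. The same argument for the right Marchenko equation gives the decay for $\sigma\ge1.1T$.

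We next prove that $V_T\to0$. Consider sequences with $T\to\infty$, $x_T\to x$ and $\sigma_T/T\to c\in[-\infty,\infty]$. Since $d^2\omega/d\lambda^2\ne0$, we have $\|\Phi\|_{L^\infty}\to0$, and so $H\to0$ weakly. Let $\tilde H$ be the operator on $L^2(\R)$ with the same kernel, and let $1_+$ be the indicator function of $(0,\infty)$. Then $H=1_+\tilde H1_+$, and $\tilde H^2$ is the Fourier multiplier $|r|^2$. Let $\pi_c$ be the Fourier projection onto $\{|\lambda|/\omega<c\}$. Non-stationary phase shows that $1_+\tilde H-\tilde H\pi_c\to0$ strongly. Consequently
$$H^2\to G:=1_+\,|r|^2\pi_c\,1_+\quad\text{strongly},$$
and $G$ depends only on $(c,x)$. It follows that
$$H(1+H)^{-1}=(H-H^2)(1-H^2)^{-1}\to-G(1-G)^{-1}\quad\text{weakly}.$$
The kernels are equicontinuous, so $k_{\sigma_T}(0)$ has a limit which depends only on $(c,x)$. In particular, $k_{\sigma_T+a}(0)-k_{\sigma_T}(0)\to0$ for each fixed $a$. As second derivatives are bounded, $V_T(\sigma_T,x_T)\to0$. By compactness and interpolation, (1) follows.

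There are no bound states, and $r(0)=0$, $\mathsf t(0)=1$. Thus $f_-(\cdot,0)=f_+(\cdot,0)>0$. Let $w_T$ be the logarithmic derivative of this function. It satisfies the Riccati equation and has the stated decay. At an extremum $w_T^2=V_T$, so $w_T\to0$. This is (2).

Finally, take $v=\int e^{-i\omega t}(\bar f_-+rf_-)\phi\,d\omega$. The bounds in (3) follow from those for $k_\sigma$. The norm identities are Plancherel's theorem for the scattering solutions.
\end{proof}

\end{document}
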